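\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Sineb}{\textup{Sine}_\beta}
\newcommand{\ind}{{\bf 1}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{A short proof of the overcrowding asymptotics\\ for the $\Sineb$ process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holcomb and Valk\'o proved that the $\Sineb$ process places $n$ or more points in a given interval with probability $e^{-\frac{\beta}{2}n^2\log n+\OO(n^2)}$, and they tracked the dependence on the length of the interval. We give a short proof of their theorem, with a slightly smaller error term. In the circular $\beta$-ensemble we compare the probability with a single moment of the characteristic polynomial, using H\"older's inequality in one direction and Bernstein's inequality in the other.
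\end{abstract}

\section{Introduction}

For $\beta>0$, the circular $\beta$-ensemble of size $m$ consists of random angles $\theta_1,\dots,\theta_m\in(-\pi,\pi]$ with joint density
\begin{align}\label{circ}
\frac{1}{Z_m}D(\theta),\qquad D(\theta)=\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^\beta .
\end{align}
On the scale of the mean spacing it converges to the $\Sineb$ process, a translation invariant point process of intensity $\frac1{2\pi}$ which is also the bulk limit of the Gaussian $\beta$-ensemble \cite{VV09}. Let $N_\beta(\lambda)$ be the number of points of $\Sineb$ in $[0,\lambda]$. This note proves the following estimate on its upper tail.

\begin{theorem}\label{thm:main}
For every $\beta>0$ and $\lambda_0>0$ there is a constant $c$ such that, for all integers $n\ge1$ and all $0<\lambda\le\lambda_0$,
\begin{align}\label{main}
\Big|\log P(N_\beta(\lambda)\ge n)+\frac{\beta}{2}n^2\log\big(\tfrac n\lambda\big)\Big|\le c\,\big(n^2+n|\log\lambda|\big).
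\end{align}
\end{theorem}

This contains Theorem 1 of Holcomb and Valk\'o \cite{HV17}, where the error term is a constant multiple of $n^2+n\log(n+1)\log(n/\lambda)$. Indeed,
\[
n^2+n|\log\lambda|\le 2\big(n^2+n\log(n+1)\,|\log(n/\lambda)|\big).
\]
(The absolute value only matters when $n<\lambda$. It has to be understood in \cite{HV17} as well, since without it the error term is negative for $n=1$, $\lambda=5$.)

The proof gives explicit bounds. Throughout we write $b=\beta/2$ and $\kappa_n=n+bn(n-1)$, and we set
\begin{align}\label{An}
A_n=\frac{S_n}{n!}\left(\frac{\Gamma(1+b)}{2\pi}\right)^{n}b^{\,bn(n-1)}\prod_{j=0}^{n-1}\frac{\Gamma(1+bj)}{\Gamma(1+bj+bn)},
\end{align}
where $S_n=\int_{[0,1]^n}\prod_{j<k}|u_j-u_k|^\beta du$. We will show that
\begin{align}
P(N_\beta(\lambda)=n)&\ge(1-\lambda)^{\beta n}A_n\lambda^{\kappa_n}&&\textup{if $0<\lambda<1$ and $\beta n\ge1$,}\label{lower}\\
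P(N_\beta(\lambda)\ge n)&\le A_n\lambda^{\kappa_n}&&\textup{for all $\lambda>0$ and $n\ge1$.}\label{upper}
\end{align}
For $\lambda\le1/2$ and $\beta n\ge 1$ these determine the overcrowding probability up to a factor $2^{\beta n}$.

The proof in \cite{HV17} is based on the diffusion that describes $N_\beta(\lambda)$. It combines hitting time bounds, derived from the Girsanov computations of \cite{HV15} and the asymptotics of elliptic integrals, with two recursions in $n$. We refer to \cite{HV17} for the earlier Coulomb gas predictions and for overcrowding in planar models, and to \cite{DM,AS} for recent applications of the theorem.

The work closest to our argument is that of Feng and Wei \cite{FW} on the smallest gaps of the circular ensemble. They bound the contribution of a cluster of points from above by that of one point with a multiple charge, and they compute the limit of the resulting ratio of partition functions. Our upper bound and the limit in Proposition \ref{prop:const} are essentially these two steps. Their lower bound is for pairs of points and needs an integer $\beta$, as it applies Parseval's identity to the $\beta$th power of the characteristic polynomial. Assiotis and Najnudel \cite{AN} also start from the characteristic polynomial. They express all correlation functions of $\Sineb$ through a stochastic zeta function, and find the leading behavior when a fixed number of points merge. Fang \cite{Fang} obtained the next term using rotation invariance and moment bounds on derivatives. We do not rely on any of these results.

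What we add is a lower bound that is uniform in the size of the cluster. It comes from estimating the \emph{minimum} of the characteristic polynomial over the interval. This controls the interaction of the cluster with all the other points, and at the same time keeps those points out of the interval.

\bigskip

We quote two standard facts about (\ref{circ}). The first is the convergence mentioned above. The limit was constructed by Killip and Stoiciu \cite{KS}, and identified with the Gaussian bulk limit by Nakano \cite{Nak} and by Valk\'o and Vir\'ag \cite{VV17}.

\begin{theorem}[\cite{KS,Nak,VV17}]\label{thm:limit}
If $\theta_1,\dots,\theta_m$ have density (\ref{circ}), then the point process $\{m\theta_1,\dots,m\theta_m\}$ converges in distribution to $\Sineb$ as $m\to\infty$.
\end{theorem}

The second concerns the characteristic polynomial of the ensemble of size $m$,
\[
\Phi(t)=\prod_{k=1}^m(e^{it}-e^{i\theta_k}),\qquad t\in\mathbb R.
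\]
By rotation invariance the law of $|\Phi(t)|$ does not depend on $t$. Its moments are given by the Morris form of Selberg's integral, see \cite[(4.4)]{For}.

\begin{proposition}[\cite{For}]\label{prop:morris}
For $m\ge1$ and $p\ge0$,
\[
Z_m=(2\pi)^m\frac{\Gamma(1+bm)}{\Gamma(1+b)^m},\qquad
E|\Phi(0)|^p=\prod_{j=0}^{m-1}\frac{\Gamma(1+bj)\,\Gamma(1+bj+p)}{\Gamma(1+bj+p/2)^2}.
\]
\end{proposition}

Given $n\ge1$, $\lambda>0$ and an integer $m>\lambda$, let $I=[0,\frac{\lambda}{m+n}]$, and let $N^{(m)}$ be the number of angles in $I$ for the ensemble of size $m+n$. Almost surely $\Sineb$ has no point at $0$ or $\lambda$, so Theorem \ref{thm:limit} gives
\begin{align}\label{conv}
N^{(m)}\to N_\beta(\lambda)\qquad\textup{in distribution as $m\to\infty$.}
\end{align}
The next lemma expresses overcrowding in terms of $\Phi$, which always refers to the ensemble of size $m$.

\begin{lemma}\label{lem:split}
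With $W_m=\binom{m+n}{n}Z_m/Z_{m+n}$ we have
\begin{align}
P(N^{(m)}=n)&=W_m\int_{I^n}D(x)\,E\Big[\ind(\Phi\textup{ has no zero in }I)\prod_{j=1}^n|\Phi(x_j)|^\beta\Big]dx,\label{split1}\\
P(N^{(m)}\ge n)&\le W_m\int_{I^n}D(x)\,E\Big[\prod_{j=1}^n|\Phi(x_j)|^\beta\Big]dx.\label{split2}
\end{align}
\end{lemma}

\begin{proof}
Label the $m+n$ angles as $x_1,\dots,x_n,\theta_1,\dots,\theta_m$. Their density factors as
\[
\frac{D(x,\theta)}{Z_{m+n}}=\frac{Z_m}{Z_{m+n}}\,D(x)\prod_{j=1}^n|\Phi(x_j)|^\beta\cdot\frac{D(\theta)}{Z_m}.
\]
By exchangeability, $P(N^{(m)}=n)$ is $\binom{m+n}{n}$ times the probability that every $x_j$ and no $\theta_k$ lies in $I$. This is (\ref{split1}). By the union bound, $P(N^{(m)}\ge n)$ is at most $\binom{m+n}{n}$ times the probability that every $x_j$ lies in $I$. This is (\ref{split2}).
\end{proof}

We will compare both right hand sides with
\begin{align}\label{Q}
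Q_m=W_m\cdot E|\Phi(0)|^{\beta n}\cdot\int_{I^n}D(x)\,dx .
\end{align}
Section \ref{sec:est} bounds the minimum of $|\Phi|$ and computes the limit of $Q_m$. The two halves of Theorem \ref{thm:main} are deduced in Sections \ref{sec:lower} and \ref{sec:upper}.

\section{Characteristic polynomial estimates}\label{sec:est}

We write $\|X\|_p=(E|X|^p)^{1/p}$. The first half of the following proof is the classical Fej\'er kernel argument for Bernstein's inequality in $L^p$; see \cite[Chapter X]{Zyg} for that inequality.

\begin{proposition}\label{prop:min}
For $p\ge1$ and $\delta>0$,
\[
\Big\|\min_{0\le t\le\delta}|\Phi(t)|\Big\|_p\ge(1-m\delta)\,\|\Phi(0)\|_p .
\]
\end{proposition}

\begin{proof}
The Fej\'er kernel
\[
F(s)=\frac1{2\pi m}\Big|\sum_{k=0}^{m-1}e^{iks}\Big|^2=\frac1{2\pi}\sum_{|\ell|\le m}\Big(1-\frac{|\ell|}{m}\Big)e^{i\ell s}
\]
is a probability density on $[-\pi,\pi]$, and $\int_{-\pi}^{\pi}e^{i(k-m)s}F(s)ds=k/m$ for $0\le k\le m$. Since $\Phi(t)$ is a linear combination of the functions $e^{ikt}$ with $0\le k\le m$, it follows that
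\[
\Phi'(t)=im\int_{-\pi}^{\pi}\Phi(t+s)\,e^{-ims}F(s)\,ds .
\]
Minkowski's inequality and rotation invariance give $\|\Phi'(t)\|_p\le m\|\Phi(0)\|_p$ for every $t$. Now take norms in
\[
|\Phi(0)|\le\min_{0\le t\le\delta}|\Phi(t)|+\int_0^\delta|\Phi'(t)|\,dt .
\]
By Minkowski's inequality again, the last term has norm at most $m\delta\|\Phi(0)\|_p$.
\end{proof}

\begin{proposition}\label{prop:const}
For fixed $n$ and $\lambda$ we have $Q_m\to A_n\lambda^{\kappa_n}$ as $m\to\infty$. Moreover, for all $n\ge1$ and $\lambda>0$,
\begin{align}\label{asym}
\log\big(A_n\lambda^{\kappa_n}\big)=-bn^2\log\big(\tfrac n\lambda\big)+(1-b)\,n\log\lambda+\OO(n^2),
\end{align}
where the implied constant depends only on $\beta$.
\end{proposition}

\begin{proof}
Put $r_j=\Gamma(1+bj+bn)/\Gamma(1+bj)$, so that $r_j\sim(bj)^{bn}$ as $j\to\infty$. By Proposition \ref{prop:morris} with $p=\beta n=2bn$, the three factors in (\ref{Q}) satisfy
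\begin{align*}
W_m&=\binom{m+n}{n}\left(\frac{\Gamma(1+b)}{2\pi}\right)^n\frac1{r_m}\sim\frac{m^n}{n!}\left(\frac{\Gamma(1+b)}{2\pi}\right)^n(bm)^{-bn},\\
E|\Phi(0)|^{\beta n}&=\prod_{j=0}^{m-1}\frac{r_{j+n}}{r_j}=\prod_{j=0}^{n-1}\frac{r_{m+j}}{r_j}\sim(bm)^{bn^2}\prod_{j=0}^{n-1}\frac1{r_j},\\
\int_{I^n}D(x)\,dx&\sim S_n\,(\lambda/m)^{\kappa_n}.
\end{align*}
The last line comes from the substitution $x=\frac{\lambda}{m+n}u$. In the product the powers of $m$ cancel, and what remains is $A_n\lambda^{\kappa_n}$.

For (\ref{asym}), Stirling's formula gives $\log\Gamma(1+y)=y\log n+\OO(n)$ uniformly for $0\le y\le2bn$. Hence $\log r_j=bn\log n+\OO(n)$ for $0\le j<n$, and the product in (\ref{An}) is $e^{-bn^2\log n+\OO(n^2)}$. Jensen's inequality and $\int_0^1\!\int_0^1\log|u-v|\,du\,dv=-\frac32$ give $e^{-\frac32\beta\binom n2}\le S_n\le1$. The other factors in (\ref{An}) are clearly $e^{\OO(n^2)}$. Thus $\log A_n=-bn^2\log n+\OO(n^2)$, and we add $\kappa_n\log\lambda$ to both sides.
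\end{proof}

\section{Proof of the lower bound in Theorem \ref{thm:main}}\label{sec:lower}

Suppose first that $\lambda<1$ and $\beta n\ge1$. For $x\in I^n$,
\[
\ind(\Phi\textup{ has no zero in }I)\prod_{j=1}^n|\Phi(x_j)|^\beta\ge\min_{t\in I}|\Phi(t)|^{\beta n},
\]
because the right side vanishes whenever the indicator does. Apply Proposition \ref{prop:min} with $p=\beta n$ and $\delta=\frac{\lambda}{m+n}$. Since $m\delta\le\lambda$, the expectation in (\ref{split1}) is at least $(1-\lambda)^{\beta n}E|\Phi(0)|^{\beta n}$. Therefore
\[
P(N^{(m)}=n)\ge(1-\lambda)^{\beta n}Q_m .
\]
Letting $m\to\infty$, we obtain (\ref{lower}) from (\ref{conv}) and Proposition \ref{prop:const}.

For arbitrary $n\ge1$ and $0<\lambda\le\lambda_0$, set $k=\max(n,\lceil1/\beta\rceil)$ and $\mu=\min(\lambda,\frac12)$. Monotonicity, (\ref{lower}) and (\ref{asym}) give
\[
\log P(N_\beta(\lambda)\ge n)\ge\log P(N_\beta(\mu)=k)\ge-bk^2\log\big(\tfrac k\mu\big)-\OO\big(k^2+k|\log\mu|\big).
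\]
Here $\log\mu=\log\lambda+\OO(1)$, and either $k=n$ or both are at most $\lceil1/\beta\rceil$. So the right side is $-bn^2\log(n/\lambda)+\OO(n^2+n|\log\lambda|)$, with a constant depending only on $\beta$ and $\lambda_0$. \qed

\section{Proof of the upper bound in Theorem \ref{thm:main}}\label{sec:upper}

For any $n\ge1$ and $\lambda>0$, H\"older's inequality and rotation invariance give
\[
E\prod_{j=1}^n|\Phi(x_j)|^\beta\le\prod_{j=1}^n\big(E|\Phi(x_j)|^{\beta n}\big)^{1/n}=E|\Phi(0)|^{\beta n}.
\]
By (\ref{split2}) we get $P(N^{(m)}\ge n)\le Q_m$. Letting $m\to\infty$ proves (\ref{upper}), and (\ref{asym}) turns this into the upper bound in (\ref{main}). \qed

\end{document}
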